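\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\KS}{{\rm KS}}
\newcommand{\CvM}{{\rm CvM}}
\newcommand{\E}{{\rm \bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\bigskip\noindent\textbf{#1}\par\nobreak}

\begin{document}

\title{\textbf{Adversarial Selection with Imperfectly Opposed Parties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two adversaries help select $k$ of $n$ ranked items. Cohen, Klement, Neeman, and Solan found an optimally representative mechanism when $n/k$ is an odd integer and both parties use the true ranking. We first give an exactly optimal mechanism for all $n$ and $k$. We then allow each party to misplace every item by up to $\delta n$ ranks. For large populations we determine the smallest attainable equilibrium error up to a constant factor, for every $\delta$ and for each of their three statistics. In $L_1$ it is of order $1/k+\sqrt{\delta/k}$. This rate requires randomization, and we attain it with strikes followed by a correlated lottery.
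\end{abstract}

\bigskip
\textsc{keywords}: Nash implementation, representative samples, minimax error, jury selection.

\section{Introduction}

Courts often let two opposing parties take part in choosing a few jurors or test cases that are meant to stand for a much larger group. \citet{CKNS}, henceforth CKNS, showed that a planner can profit from this conflict. Their Quantile mechanism selects the sample of $k$ out of $n$ ranked items that is closest to the population under the Kolmogorov-Smirnov (KS), $L_1$, and Cram\'er-von Mises (CvM) statistics. Their theorem assumes that $n/k$ is an odd integer, and that both parties rank the items exactly as the planner would. We relax both assumptions.

The first is the easier one. Theorem~\ref{thm:exact} gives a mechanism for all $n$ and $k$ whose equilibria minimize the gap between the sample and population distribution functions at every point simultaneously.

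Relaxing the second changes the problem. Suppose that each party's ranking may misplace every item by up to $\delta n$ positions. There can then be many pairs of items over which the parties agree, and a mechanism that relies on their conflict may be steered toward items that both like. The Quantile mechanism has worst-case error of order at least $1/k+\delta$. A simple random sample cannot be steered, but its error is of order $1/\sqrt k$.

Our main result, Theorem~\ref{thm:main}, identifies the best error that any mechanism can guarantee. If $n\ge k^3\log k$, then for every $\delta$ this error is, up to absolute constants,
\[
\frac1k+\min\Bigl\{\delta,\sqrt{\frac{\delta\log(e/\delta)}{k}}\Bigr\}\ \text{ for KS},\qquad
\frac1k+\sqrt{\frac\delta k}\ \text{ for }L_1,\qquad
\frac1{k^2}+\frac\delta k\ \text{ for CvM}.
\]
The guarantee covers all mixed Nash equilibria and all strictly monotone utilities, whatever the parties' attitudes to risk. The lower bound applies even to honest parties, so strategic behavior costs only a constant factor. For example, when $\delta=k^{-1/2}$, neither the Quantile mechanism nor random selection has $L_1$ error of smaller order than $k^{-1/2}$, whereas the optimal order is $k^{-3/4}$. For smaller populations our bounds still match, except for an intermediate range of $\delta$ that we leave open.

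Section~\ref{sec:app} interprets the assumptions, and Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} presents the model. Section~\ref{sec:main} describes the mechanisms and states the two theorems. Section~\ref{sec:ext} characterizes the implementable deterministic rules and shows that randomization is necessary under noise. Section~\ref{sec:conc} concludes. The Appendix contains the proofs.

\section{Application to Jury Selection and MDL}\label{sec:app}

\noindent\textbf{\textsc{Jury Selection.}}
The size of a venire depends on excusals and challenges for cause, so it need not be an odd multiple of the jury size. The two sides may also agree broadly on who leans which way, yet order similar jurors differently. Attitudes to risk matter as well. A defendant who would lose before a representative jury gains from a more variable one.

\bigskip
\noindent\textbf{\textsc{Multi-District Litigation.}}
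Bellwether cases are chosen before their values are known, so the parties act on estimates. The parameter $\delta$ bounds the error of these estimates on the quantile scale. Our results describe how the required number of trials depends on it. In a large pool, an expected $L_1$ error of $a$ requires on the order of $1/a+\delta/a^2$ trials.

\section{Related Literature}\label{sec:lit}

The model and the three criteria come from CKNS, whose mechanism extends the shortlisting procedure of \citet{dCEK}. CKNS also suggest nested lists as a way to reach arbitrary quantiles (their Theorem~2). Our first mechanism combines that suggestion with a greedy rule, in the spirit of \citet{Gale}, that keeps the chosen items distinct. The optimality of midpoint quantiles as an approximation to a distribution is well known; see \citet{XB}.

Two earlier results allow the parties' rankings to differ. Theorem~3 of CKNS bounds each party's utility from below. \citet{Tak} shows that suitable sequences of strikes and affirmative picks let each party secure $\lfloor k|A|/n\rfloor$ seats for every set $A$ in a chain of its choice, with no divisibility assumption. These are guarantees to the parties, in terms of their own rankings. We bound the planner's two-sided error in every equilibrium, and prove a lower bound for all mechanisms.

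Our second mechanism takes one item from each of $k$ random ranked sets, as in ranked set sampling \citep{McI,DC}, where the ranker has no stake in the result. Vetoes followed by a lottery are studied by \citet{BHM} for the choice of a single alternative. What we add is a correlation between seats that controls the sampling error and preserves incentives. Its analysis involves a random walk that is pushed toward a wall by a penalty on its area \citep[see][]{HV}.

\section{Model}\label{sec:model}

A population $X$ of $n$ items has a complete and transitive \emph{true ranking} $\succsim$. A \emph{sample} is a set $S\subseteq X$ of $k$ items. The \emph{lower sets} of the ranking are the sets $L(z)=\{x:x\precsim z\}$. The error of $S$ at $z$ is
\[
\Delta_z(S)=\Bigl|\frac{|S\cap L(z)|}{k}-\frac{|L(z)|}{n}\Bigr|,
\]
and the three statistics are
\[
\KS=\max_z\Delta_z,\qquad L_1=\frac1n\sum_z\Delta_z,\qquad \CvM=\frac1n\sum_z\Delta_z^2 .
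\]
Given any ranking, $S$ is \emph{above} $S'$ if $|S\cap L|\le|S'\cap L|$ for each of its lower sets $L$. Two samples are \emph{equivalent} if each is above the other.

Players I and II have rankings $\succsim_I$ and $\succsim_{II}$. Player~I (he) likes high items, and Player~II (she) likes low items.

\begin{definition}[Admissible utilities]
A function $u_I$ on samples is \emph{admissible} if $u_I(S)\ge u_I(S')$ whenever $S$ is above $S'$ under $\succsim_I$, with strict inequality unless the samples are equivalent. Admissibility of $u_{II}$ is defined using $\succsim_{II}$ and the reverse inequalities.
\end{definition}

\begin{remark}
CKNS state only weak monotonicity. Some strictness is needed for their theorem as well as ours, since constant utilities make every strategy profile an equilibrium.
\end{remark}

A \emph{mechanism} consists of a finite message set for each player and a map from pairs of messages to lotteries over samples. Messages may be contingent plans, so public moves by nature are allowed. The players have complete information and maximize expected utility. \emph{Equilibrium} means possibly mixed Nash equilibrium.

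\begin{definition}[Noise and minimax error]
Suppose that the three rankings are strict, and let $\tau(x)$, $\tau_I(x)$, and $\tau_{II}(x)$ be the ranks of $x$, counted from the bottom. The \emph{noise} is at most $d$ if $|\tau_I(x)-\tau(x)|\le d$ and $|\tau_{II}(x)-\tau(x)|\le d$ for every $x$. For a statistic $T$, the \emph{minimax error} is
\[
R_T=R_T(n,k,d)=\inf_{M}\ \sup\ \E[T].
\]
The infimum is over mechanisms. The supremum is over rankings with noise at most $d$, admissible utilities, and equilibria of $M$.
\end{definition}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Logarithms are natural. Submitted orderings are strict and run from low to high. An ordering is \emph{sincere} if it refines the ranking of the player who submits it.

\section{Maximizing Representativeness}\label{sec:main}

\noindent\textbf{\textsc{Exact Rankings.}}
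We begin with the setting of CKNS, in which the three rankings coincide and may have ties.

\begin{example}[Nested Quantile mechanism]\label{ex:nested}
Each player submits an ordering of $X$. Let $\ell_r=\lceil(2r-1)n/(2k)\rceil$, and let $E_r$ be the set of items in positions $\ell_r,\dots,n$ of Player~I's ordering. For $r=k,k-1,\dots,1$, seat $r$ receives the unseated item of $E_r$ that comes first in Player~II's ordering. Such an item exists because the sets $E_r$ are nonempty and strictly nested.
\end{example}

\begin{theorem}[Exact optimality for all $n$ and $k$]\label{thm:exact}
Let $1\le k\le n$, and suppose that the three rankings coincide. In every equilibrium of the Nested Quantile mechanism, with probability one the selected sample $S$ satisfies
\[
\Delta_z(S)\le\Delta_z(S')\qquad\text{for every item $z$ and every sample $S'$.}
\]
If $n/\gcd(n,k)$ is odd, every sample not equivalent to $S$ is strictly worse under each of KS, $L_1$, and CvM. If it is even and the ranking is strict, some other sample has the same errors as $S$.
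\end{theorem}

The main theorem of CKNS is the case $n=(2m+1)k$. Their disjoint lists do not suffice in general. For $n=11$ and $k=4$, the unique optimal ranks are $2,5,7,10$, with gaps $3,2,3$. Cut-and-choose with disjoint lists always produces monotone gaps (CKNS, Example~5).

\bigskip
\noindent\textbf{\textsc{Noisy Rankings.}}
A natural response to noise is to let one player divide the population into strata and to sample each stratum at random. This fails because a player who likes variance can scramble the strata. The next mechanism achieves a similar effect to stratification and makes sincerity optimal.

\begin{example}[Panel mechanism]\label{ex:panel}
The parameters are an integer $J$ with $1\le J\le n/k$ and a real number $p$ with $8\le p\le k/J$. Put
\[
D=\frac kJ,\qquad \eps=\sqrt{\frac pD},\qquad s=\Bigl\lfloor\frac n{kJ}\Bigr\rfloor,\qquad b_j=\lceil jD\rceil .
\]
Set $N_0=0$, $N_J=k$, and
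\begin{equation}\label{eq:N}
N_j=b_j+\bigl\lfloor e^{-\eps}(N_{j+1}-b_j)\bigr\rfloor,\qquad j=J-1,\dots,1,
\end{equation}
so that $b_j\le N_j\le N_{j+1}$. Seat $r$ has \emph{starting band} $g_r=j$ if $N_{j-1}<r\le N_j$.
\begin{enumerate}
\item Nature publicly draws disjoint \emph{panels} $P_1,\dots,P_k\subseteq X$ of $Js$ items each, uniformly at random.
\item Simultaneously, for each $r$, Player~I strikes $(g_r-1)s$ items of $P_r$ and Player~II submits an ordering of $P_r$. The surviving items are divided, in Player~II's order, into consecutive \emph{bands} of $s$ items, numbered $g_r,\dots,J$.
\item Nature draws $\mathbf j=(j_1,\dots,j_k)$ uniformly from the integer vectors that satisfy
\begin{equation}\label{eq:wall}
g_r\le j_r\le J\ \text{ for all }r,\qquad \#\{r:j_r\le j\}\ge b_j\ \text{ for all }j.
\end{equation}
(The vector of starting bands is one of them.) Independently for each $r$, seat $r$ receives a uniformly random item from band $j_r$ of $P_r$.
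\end{enumerate}
\end{example}

To rule out equilibria sustained by Player~II's threats, we \emph{audit} the mechanisms. With probability $1/(2k^2)$, the outcome is replaced by a lottery that gives each sample probability proportional to $2^{-w}$, where $w$ is the sum of the positions of its items in Player~II's submitted orderings. In the Nested Quantile mechanism this lottery ranges over all samples. In the Panel mechanism it ranges over the samples with one item from each panel.

For $\delta\in[0,1]$, with the convention $0\log(e/0)=0$, define
\[
\rho(\delta)=\frac1k+\sqrt{\frac\delta k},\qquad
\rho_{\KS}(\delta)=\frac1k+\min\Bigl\{\delta,\sqrt{\frac{\delta\log(e/\delta)}k}\Bigr\}.
\]

\begin{theorem}[The minimax error under noise]\label{thm:main}
Let $1\le k\le n/2$ and $d\in\{0,\dots,n\}$. Put $\delta=d/n$ and $\bar\delta=\min\{1,\max\{\delta,\sqrt{k\log k/n}\}\}$. Then
\[
\rho_{\KS}(\delta)\lesssim R_{\KS}\lesssim\rho_{\KS}(\bar\delta),\qquad
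\rho(\delta)\lesssim R_{L_1}\le\sqrt{R_{\CvM}}\lesssim\rho(\bar\delta).
\]
If $n\ge k^3\log k$, then for every $d$,
\begin{equation}\label{eq:sharp}
R_{\KS}\asymp\rho_{\KS}(\delta),\qquad R_{L_1}\asymp\rho(\delta),\qquad R_{\CvM}\asymp\rho(\delta)^2 .
\end{equation}
For smaller $n$, Eq.~\eqref{eq:sharp} holds whenever $\delta\le1/k$ or $\delta\ge\sqrt{k\log k/n}$. Each upper bound is attained by an audited Panel or Nested Quantile mechanism.
\end{theorem}

The intuition has two parts. First, lowering one coordinate of $\mathbf j$ toward its starting band preserves Eq.~\eqref{eq:wall}. Conditional on the other seats, a seat is therefore filled uniformly from an initial segment of Player~II's ordering of the survivors. This makes sincerity best for her in the sense of stochastic dominance. The same is true for Player~I, provided that the bands are wider than the noise.

Second, Eq.~\eqref{eq:wall} prevents a shortage of seats in the first $j$ bands, and Eq.~\eqref{eq:N} makes a surplus unlikely. Each surplus seat leaves fewer ways to fill the higher bands, and the surplus has an exponential tail with scale $1/\eps$. Player~I's ranking affects only the seats that land in their starting band, and each band after the first has about $\eps D$ of them. The two errors balance at $\eps\asymp D^{-1/2}$. With $J\asymp1/\delta$, this leaves an error of about $\sqrt{k\delta}$ seats.

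\section{Extensions}\label{sec:ext}

\subsection{Which Rules Can Be Implemented}

Suppose again that the three rankings coincide. A \emph{rule} $\phi$ assigns a sample to each ranking. It is \emph{implementable} if some mechanism selects, with probability one, a sample equivalent to $\phi(\succsim)$ in every equilibrium, for all rankings and admissible utilities. A \emph{quota function} is an integer-valued function $v$ on subsets of $X$ such that $v(\emptyset)=0$, $v(X)=k$, and $0\le v(A\cup\{x\})-v(A)\le1$ for all $A$ and $x$.

\begin{theorem}\label{thm:char}
A rule $\phi$ is implementable if and only if there is a quota function $v$ such that $|\phi(\succsim)\cap L|=v(L)$ for every ranking $\succsim$ and each of its lower sets $L$. Every quota function arises in this way.
\end{theorem}

For instance, let the items have public weights $w_x\in[0,1/k]$ that sum to one, such as shares of the total amount claimed. Then $v(A)=\lfloor k\sum_{x\in A}w_x+\frac12\rfloor$ is a quota function. Hence the pointwise best approximation to the weighted distribution function is also implementable.

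\subsection{Randomization Is Necessary}

\begin{theorem}\label{thm:det}
Let $k\le n/2$ and $d\in\{0,\dots,n\}$. Suppose that, for some strict ranking shared by the players and some admissible utilities, a mechanism has an equilibrium that selects a single sample with probability one. Then there is a true ranking with noise at most $d$ for which this sample has $L_1\gtrsim1/k+d/n$.
\end{theorem}

This applies in particular to the Quantile mechanism of CKNS. Its worst-case $L_1$ error exceeds $\rho(\delta)$ by a factor of order at least $\sqrt{k\delta}$.

\section{Conclusion}\label{sec:conc}

When both parties use the true ranking, the best sample can be implemented for every population and sample size. When their rankings are noisy and the population is large, the planner can do as well, up to a constant factor, as if they reported honestly.

Three limitations remain. Our bounds need not match when $1/k<\delta<\sqrt{k\log k/n}$, a range that is empty once $n\ge k^3\log k$. The Panel mechanism is tuned to a known bound on the noise. Finally, we have not optimized the constants, so Theorem~\ref{thm:main} does not rank mechanisms at a particular small sample size.

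\appendix

\section*{Proof of Theorems~\ref{thm:exact} and~\ref{thm:char}}

Fix a quota function $v$. Generalize Example~\ref{ex:nested} by letting $\ell_r$ be the length of the shortest initial segment of Player~I's ordering on which $v$ equals $r$. The example is the case $v(A)=\lfloor k|A|/n+\frac12\rfloor$. Put $E_{k+1}=\emptyset$, so that $v(X\setminus E_r)=r-1$ for $1\le r\le k+1$. Call a sample \emph{feasible} if its items can be seated so that seat $r$ holds an item of $E_r$ for each $r$.

\begin{lemma}\label{lem:greedy}
Let $S$ be the selected sample. If $B$ is an initial segment of Player~II's ordering, then $S$ maximizes $|S\cap B|$ among feasible samples, and $|S\cap B|\ge v(B)$. If $B$ is an initial segment of Player~I's ordering, then $|S\cap B|\le v(B)$.
\end{lemma}

\noindent\emph{Proof.}
For the first claim, let $r$ be the smallest index of a seat whose item is outside $B$, with $r=k+1$ if there is none. When seat $r$ was filled, all items of $E_r\cap B$ were already seated. Hence $|S\cap B|=r-1+|E_r\cap B|$, and no feasible sample has more items in $B$. This number equals $v(X\setminus E_r)+|E_r\cap B|$, which is at least $v(B)$ because $v$ is a quota function. For the second claim, $B$ is disjoint from $E_r$ whenever $r>v(B)$. \hfill$\square$

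\step{Step 1: Every equilibrium meets the quotas.}
By Lemma~\ref{lem:greedy}, if Player~II switches to a sincere ordering, then $|S\cap L|$ weakly rises for every lower set $L$ and every realization of the messages. The switch is not profitable, so almost surely none of these numbers rises. Thus $|S\cap L|\ge v(L)$ almost surely. If Player~I switches to a sincere ordering, he obtains a sample $S'$ with $|S'\cap L|\le v(L)\le|S\cap L|$ for every $L$. This is not profitable either. Therefore $|S\cap L|=v(L)$ for every $L$, almost surely. This proves sufficiency in Theorem~\ref{thm:char}, and also its last sentence.

\step{Step 2: Proof of Theorem~\ref{thm:exact}.}
By Step~1, $|S\cap L|$ is an integer nearest to $k|L|/n$, which gives pointwise optimality. Let $n'=n/\gcd(n,k)$. If $n'$ is odd, then $k|L|/n$ is never a half-integer, so all errors of $S$ are below $1/(2k)$. A nonequivalent sample has some error above $1/(2k)$, and is therefore strictly worse under all three statistics. If $n'$ is even, then $k|L|/n$ is a half-integer when $|L|=n'/2$. For a strict ranking, the quota function that rounds halves down then gives a different sample with the same errors.

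\step{Step 3: Necessity in Theorem~\ref{thm:char}.}
Let $M$ implement $\phi$. Define $v(A)$ as the value of the zero-sum game on $M$ in which Player~II receives $|S\cap A|$. Comparing payoffs shows that $v(\emptyset)=0$, $v(X)=k$, and $0\le v(A\cup\{x\})-v(A)\le1$. Let $L$ be a lower set of $\succsim$. For $\theta>0$, the utilities
\[
u_{II}(S)=-u_I(S)=|S\cap L|+\theta\sum_z|S\cap L(z)|
\]
are admissible, so their game has value $u_{II}(\phi(\succsim))$. Letting $\theta\to0$ gives $v(L)=|\phi(\succsim)\cap L|$. Every nonempty set is a lower set of some ranking, so $v$ is integer-valued. \hfill$\square$

\section*{Proof of Theorems~\ref{thm:main} and~\ref{thm:det}}

For real $t\in[0,n]$, let $A_t=\{x:\tau(x)\le t\}$. Write $\|W\|_p=(\E|W|^p)^{1/p}$. Since $x^p\le p^pe^x$ for $x\ge0$, for every $\theta>0$ we have
\begin{equation}\label{eq:moment}
\|\max\{W,0\}\|_p\le\frac p\theta\bigl(\E e^{\theta W}\bigr)^{1/p}.
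\end{equation}
We also use the following known facts.
\begin{enumerate}
\item[(F1)] If $P$ is a uniformly random $m$-subset of $X$ and $A\subseteq X$, then $|P\cap A|/m$ differs from $|A|/n$ by more than $a$ with probability at most $2e^{-2ma^2}$. If $\xi\sim{\rm Bin}(h,q)$, then $\E e^{\theta\xi}\le e^{\theta hq+\theta^2h/8}$ \citep{Hoe}.
\item[(F2)] If $\xi\sim{\rm Bin}(h,q)$ and $\beta\le hq$ is an integer, then $\Pr(\xi\ge\beta)\ge\frac12$ \citep{KB}.
\item[(F3)] A hypergeometric variable is distributed as a sum of independent Bernoulli variables \citep{VM}.
\item[(F4)] For uniformly random disjoint panels and positive functions $f_r$,
\[
\E\prod_rf_r(P_r)\le\prod_r\bigl(\E f_r(P_r)^2\bigr)^{1/2}.
\]
\end{enumerate}
Fact (F4) is a case of the extension by \citet[Section 4.2.2]{BCLM} of an inequality of \citet{CLL}. We recall the argument. Let $\mathcal Lg=\sum_\omega(g\circ\omega-g)$, where $\omega$ ranges over the transpositions of items. The function $\varphi_r=e^{t\mathcal L}f_r^2$ depends only on $P_r$. Put $\Phi=\prod_r\sqrt{\varphi_r}$. A transposition changes at most two panels, so the inequality of arithmetic and geometric means gives
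\[
\frac{d}{dt}\E\Phi=\sum_\omega\E\Bigl[\frac\Phi2\sum_r\Bigl(\frac{\varphi_r\circ\omega}{\varphi_r}-1\Bigr)\Bigr]\ge\sum_\omega\E[\Phi\circ\omega-\Phi]=0 .
\]
Comparing $t=0$ with $t\to\infty$ yields (F4).

Finally, sincerity is Player~II's unique best report in the audit lottery. Indeed, correcting an adjacent pair of items that she has listed in the wrong order moves positive probability from samples that contain only the worse of the two to the corresponding samples that contain only the better one.

\subsection*{The audited Nested Quantile mechanism}

\begin{lemma}\label{lem:robust}
Let $k<n$, and let the noise be at most $d$. In every equilibrium of the audited Nested Quantile mechanism, $\KS\le1/(2k)+\delta$ unless the audit occurs.
\end{lemma}

\noindent\emph{Proof.}
By Lemma~\ref{lem:greedy} and the audit, sincerity is strictly dominant for Player~II. Let $\mathcal F$ be the set of samples with $|S\cap B|\ge v(B)$ for all lower sets $B$ of $\succ_{II}$. Equivalently, if $x_1\prec_{II}\dots\prec_{II}x_k$ are the items of $S$, then $\tau_{II}(x_r)\le\ell_r$ for all $r$. By Lemma~\ref{lem:greedy}, the outcome lies in $\mathcal F$.

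Conversely, Player~I can obtain any $S\in\mathcal F$. He puts $x_r$ in position $\ell_r$ and fills the other positions in increasing $\succ_{II}$ order. At most $\ell_r-r$ items outside $S$ are below $x_r$ under $\succ_{II}$, and all of them precede position $\ell_r$. Hence $x_r$ is Player~II's first item in $E_r$.

Now apply Lemma~\ref{lem:greedy} with the players exchanged, their sincere orderings reversed, and the quota function $v^*(A)=k-v(X\setminus A)$. The feasible samples are then exactly those in $\mathcal F$. The lemma yields a sample $S^*\in\mathcal F$ that is above all others in $\mathcal F$ under $\succ_I$, and that satisfies $|S^*\cap L|\le v(L)$ for all lower sets $L$ of $\succ_I$. So $S^*$ is the equilibrium outcome outside the audit.

For integer $t$, the set $A_t$ contains $\{\tau_{II}\le t-d\}$ and is contained in $\{\tau_I\le t+d\}$. Hence $|S^*\cap A_t|$ is within $\frac12+kd/n$ of $kt/n$. \hfill$\square$

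\subsection*{The audited Panel mechanism}

\begin{lemma}\label{lem:panel}
Let the noise be at most $d$, and suppose that $J=1$ or $J\le1/(32\bar\delta)$. In every equilibrium of the audited Panel mechanism,
\[
\E[\KS]\lesssim J^{1/p}\,\frac{\sqrt{pD}}k,\qquad \E[\CvM]\lesssim\frac{pD}{k^2}.
\]
\end{lemma}

Throughout the proof we use $k\ge8$, $\eps\le1$, and $p\le\sqrt{pD}\le D$.

\step{Step 1: Panels resemble the population.}
Let $\pi_I(x)$ and $\pi_{II}(x)$ be the ranks of $x$ within its panel under $\succ_I$ and $\succ_{II}$. Call a panel \emph{regular} if each of its items satisfies
\begin{equation}\label{eq:regular}
|\pi_I(x)-\pi_{II}(x)|\le s,\qquad \Bigl|\frac{\pi_{II}(x)}s-\frac{J\tau(x)}n\Bigr|\le1 .
\end{equation}
We claim that each panel is regular with probability at least $1-k^{-4}$. For $J=1$, regularity is automatic. Otherwise $n/k\ge1024J^2\log k$, so the panel size $m=Js$ is at least $n/(2k)\ge512J^2\log k$.

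Apply (F1) with $a=1/(12J)$ to the sets $\{\tau_i\le\lfloor ln/(12J)\rfloor\}$, for $i\in\{I,II\}$ and $1\le l\le12J$. The total failure probability is at most $48Je^{-m/(72J^2)}\le48k^{-6}\le k^{-4}$. Consecutive thresholds differ by at most $n/(6J)$. If there is no failure, monotonicity therefore gives $|\pi_i(x)/m-\tau_i(x)/n|\le1/(4J)$. Since $\delta\le1/(32J)$, we obtain $|\pi_i(x)/s-J\tau(x)/n|\le\frac12$ for both players. This implies Eq.~\eqref{eq:regular}.

\step{Step 2: Equilibrium play.}
Every draw of the panels has positive probability, so an equilibrium induces an equilibrium after each draw. Fix a draw and a seat $r$. Condition on the absence of an audit, and on the bands and items of all other seats. Their distribution does not depend on the messages about $P_r$. By Eq.~\eqref{eq:wall}, $j_r$ is conditionally uniform on an interval $\{g_r,\dots,i\}$. Hence seat $r$ is filled uniformly from the set $U$ of the first $(i-g_r+1)s$ survivors in Player~II's ordering.

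Whatever the strikes, a sincere ordering makes $U$ the set of her best survivors. Correcting her orderings one panel at a time therefore weakly helps her outside the audit, and strictly helps her in the audit. So she is sincere in every equilibrium.

Let $B_{r,j}$ be the set of the $js$ lowest items of $P_r$ under $\succ_{II}$. For any strikes, $U\subseteq B_{r,i}$. Let $K_r$ be the set of the $(g_r-1)s$ lowest items of $P_r$ under $\succ_I$. If $P_r$ is regular, then $K_r\subseteq B_{r,g_r}$. Striking $K_r$ then gives $U=B_{r,i}\setminus K_r$, which consists of Player~I's best $|U|$ items in $B_{r,i}$. A switch to $K_r$ can thus be coupled so that the item in seat $r$ weakly rises under $\succ_I$. The switch is strictly profitable unless it leaves the distribution of the sample unchanged.

Consequently, when all panels are regular, every equilibrium has the same outcome distribution as the strikes $K_1,\dots,K_k$. We may assume that these strikes are used. Band $j$ of $P_r$ is then $B_{r,j}\setminus B_{r,j-1}$, except that band $g_r$ is $B_{r,g_r}\setminus K_r$.

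\step{Step 3: The surplus of seats in low bands is small.}
Let $c_j=\#\{r:j_r=j\}$, $C_j=c_1+\dots+c_j$, and $H_j=C_j-jD\ge0$. Note that $H_0=H_J=0$. We prove that
\begin{equation}\label{eq:H}
\|H_j\|_p\lesssim\sqrt{pD}.
\end{equation}
Filling the bands in increasing order shows that the number of vectors $\mathbf j$ with given counts is
\begin{equation}\label{eq:count}
\prod_{j=1}^J\binom{N_j-C_{j-1}}{c_j}.
\end{equation}
Fix $1\le j<J$, condition on all $C_i$ with $i\ne j$, and denote this conditional expectation by $\E'$. Put
\[
h=C_{j+1}-C_{j-1}=2D+H_{j+1}-H_{j-1},\qquad \beta=b_j-C_{j-1}\le D+1 .
\]
By Eq.~\eqref{eq:count}, the conditional probability that $c_j=c$ is proportional to $\binom hc\psi(C_{j-1}+c)$ on $c\ge\beta$. Here $\psi(C)=(N_{j+1}-C)!/(N_j-C)!$ for $C\le N_j$, and $\psi(C)=0$ otherwise. For $b_j\le C<N_j$, Eq.~\eqref{eq:N} gives
\[
\frac{\psi(C+1)}{\psi(C)}=\frac{N_j-C}{N_{j+1}-C}\le\frac{N_j-b_j}{N_{j+1}-b_j}\le e^{-\eps}.
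\]
Let $q=1/(1+e^\eps)>\frac14$ and $\xi\sim{\rm Bin}(h,q)$. By monotonicity of the likelihood ratio, $c_j$ is stochastically dominated by $\xi$ conditioned on $\xi\ge\beta$.

Suppose first that $hq\ge\beta$. We have $\E e^{\eps\xi}=e^{\gamma\eps h}$, where $\gamma=\frac12-\eps^{-1}\log\cosh(\eps/2)\in(0,\frac12)$. Since $H_j=H_{j-1}+c_j-D$, (F2) yields
\begin{align*}
\E'e^{\eps H_j}&\le2\cosh(\eps/2)^{-2D}\,e^{\eps((1-\gamma)H_{j-1}+\gamma H_{j+1})}\\
&\le\tfrac12\bigl((1-\gamma)e^{\eps H_{j-1}}+\gamma e^{\eps H_{j+1}}\bigr).
\end{align*}
The second line uses convexity and $\cosh(\eps/2)^{-2D}\le e^{-\eps^2D/5}=e^{-p/5}<\frac14$.

Suppose next that $hq<\beta$. Increase $h$ to $h'=\lceil\beta/q\rceil\le8D$. This raises the binomial distribution in the likelihood ratio order, so it also raises the conditioned distribution. Since $H_j\le c_j-\beta+1$, (F1) and (F2) give
\[
\E'e^{\eps H_j}\le2\exp\bigl(\eps(h'q-\beta+1)+\eps^2h'/8\bigr)\le2e^{p+2}.
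\]

The two cases show that $\Lambda=\max_{0\le j\le J}\E e^{\eps H_j}$ satisfies $\Lambda\le\Lambda/2+2e^{p+2}$. Hence $\Lambda\le4e^{p+2}$. Since $p/\eps=\sqrt{pD}$, Eq.~\eqref{eq:H} follows from Eq.~\eqref{eq:moment}.

\step{Step 4: Few seats land in their starting band.}
For $j\ge2$, let $F_j=\#\{r:j_r=g_r=j\}$, and put $F_1=0$. Condition on all the counts and on the seats assigned to bands below $j$. By the counting behind Eq.~\eqref{eq:count}, band $j$ receives a uniformly random $c_j$-subset of the $W=N_j-C_{j-1}$ waiting seats. Of these, $N_j-N_{j-1}$ have starting band $j$, and Eq.~\eqref{eq:N} gives
\[
N_j-N_{j-1}\le\eps(N_j-b_{j-1})+1\le\eps(W+H_{j-1})+1 .
\]
Since $c_j\le W$, the variable $F_j$ is conditionally hypergeometric with mean at most
\[
\mu_j=\eps(c_j+H_{j-1})+1=\eps(D+H_j)+1 .
\]
By (F3), $\E e^{F_j-2\mu_j}\le1$. Eqs.~\eqref{eq:moment} and~\eqref{eq:H} now give
\begin{equation}\label{eq:F}
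\|F_j\|_p\le2\|\mu_j\|_p+p\lesssim\sqrt{pD}.
\end{equation}

\step{Step 5: A comparison sample and its mean.}
Given the panels and $\mathbf j$, let $Y_1,\dots,Y_k$ be independent, with $Y_r$ uniform on $B_{r,j_r}\setminus B_{r,j_r-1}$. Let $\mathcal G$ be the event that all panels are regular and there is no audit. By Step~1, $\Pr(\mathcal G)\ge1-k^{-2}$. By Step~2, we can arrange that on $\mathcal G$ seat $r$ receives $Y_r$ unless $j_r=g_r\ge2$.

Let $\lambda_j$ be the distribution of $Y_r$ given $j_r=j$, averaged over the panels. It does not depend on $r$. A uniform item of a uniform panel is uniform on $X$, so
\begin{equation}\label{eq:lambda}
\sum_{j=1}^J\lambda_j(A)=\frac{J|A|}n\qquad\text{for all }A\subseteq X .
\end{equation}
Fix $i\in\{1,\dots,J\}$, let $T_i=[(i-1)n/J,\,in/J]$, and call band $j$ \emph{near} if $i-1\le j\le i+2$. Terms with indices outside $\{1,\dots,J\}$ are read as zero.

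In a regular panel, every item of $B_{r,j}\setminus B_{r,j-1}$ or of the actual band $j$ has $(j-2)s<\pi_{II}\le js$. By Eq.~\eqref{eq:regular}, it has $j-3<J\tau/n\le j+1$. For every $t\in T_i$, such an item lies in $A_t$ if $j\le i-2$ and outside $A_t$ if $j\ge i+3$. In particular, $\lambda_j(A_t)$ is within $k^{-4}$ of $1$ in the first case, and within $k^{-4}$ of $0$ in the second. Using Eq.~\eqref{eq:lambda} and $c_j-D=H_j-H_{j-1}$, we obtain, for all $t\in T_i$,
\begin{equation}\label{eq:mean}
\Bigl|\sum_jc_j\lambda_j(A_t)-\frac{k|A_t|}n\Bigr|=\Bigl|\sum_j(c_j-D)\lambda_j(A_t)\Bigr|\le1+2\sum_{j=i-2}^{i+2}H_j .
\end{equation}

\step{Step 6: Fluctuations of the comparison sample.}
For $A\subseteq X$, put
\[
Z(A)=\sum_r\bigl(\mathbf 1\{Y_r\in A\}-\lambda_{j_r}(A)\bigr),\qquad V(A)=\sum_jc_j\lambda_j(A)(1-\lambda_j(A)).
\]
Condition on $\mathbf j$, which is independent of the panels. Let $\zeta_r$ be the $r$-th summand of $Z(A)$, and apply (F4) to $f_r=\E[e^{\theta\zeta_r}\mid P_r,\mathbf j]$. By Jensen's inequality, and because $e^x\le1+x+x^2$ for $|x|\le1$,
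\[
\E[e^{\theta Z(A)}\mid\mathbf j]\le\prod_r\E[e^{2\theta\zeta_r}\mid\mathbf j]^{1/2}\le e^{2\theta^2V(A)},\qquad|\theta|\le\tfrac12 .
\]
Apply Eq.~\eqref{eq:moment} conditionally to $\pm Z(A)$ with $\theta=\min\{\frac12,\sqrt{p/V(A)}\}$, and then average over $\mathbf j$. This gives
\begin{equation}\label{eq:Z}
\|Z(A)\|_p\lesssim p+\sqrt{p\|V(A)\|_p}.
\end{equation}
Let $Q=\sum_{j\text{ near}}c_j$. By Eq.~\eqref{eq:H}, $\|Q\|_p\lesssim D$. For $t\in T_i$ we have $V(A_t)\le Q+1$, and so $\|Z(A_t)\|_p\lesssim\sqrt{pD}$.

We make this bound uniform in $t$ by chaining. Let $l^*$ be the largest integer with $2^{l^*}\le D/p$. For $0\le l\le l^*$, divide $T_i$ into $2^l$ equal intervals. Each interval $(t,t']$ defines a set $I=A_{t'}\setminus A_t$. By Eq.~\eqref{eq:lambda}, $\lambda_j(I)\le2^{-l}+J/n\le2^{1-l}$, where we used $J/n\le1/D$. For bands that are not near, $\lambda_j(I)\le k^{-4}$. Hence $V(I)\le2^{1-l}Q+1$. Since $p\le2^{-l}D$, Eq.~\eqref{eq:Z} yields
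\[
\Bigl\|\max_{I\text{ of level }l}|Z(I)|\Bigr\|_p\lesssim2^{l/p}\,2^{-l/2}\sqrt{pD}.
\]
Because $p\ge8$, the sum of these bounds over $l$ is $\lesssim\sqrt{pD}$. Every endpoint of level $l^*$ is reached from the left end of $T_i$ by adding at most one interval of each level. So the maximum of $|Z(A_t)|$ over these endpoints has $p$-norm $\lesssim\sqrt{pD}$.

Between consecutive endpoints, $\#\{r:Y_r\in A_t\}$ is monotone and $kt/n$ changes by at most $2p$. Also, $k|A_t|/n$ is within $1$ of $kt/n$. Together with Eqs.~\eqref{eq:H}, \eqref{eq:F}, and~\eqref{eq:mean}, this shows that
\[
G_i=\sup_{t\in T_i}\Bigl|\#\{r:Y_r\in A_t\}-\frac{kt}n\Bigr|+\sum_{j\text{ near}}F_j
\]
satisfies $\|G_i\|_p\lesssim\sqrt{pD}$.

\step{Step 7: Conclusion of Lemma~\ref{lem:panel}.}
By Step~5, on $\mathcal G$ we have $k\Delta_z(S)\le G_i$ whenever $\tau(z)\in T_i$. Outside $\mathcal G$, all errors are at most $1$. Therefore
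\[
\E[\KS]\le\frac1k\Bigl(\sum_{i=1}^J\E G_i^p\Bigr)^{1/p}+\frac1{k^2},\qquad
\E[\CvM]\le\frac{\max_i\E G_i^2+1}{k^2},
\]
and the lemma follows. \hfill$\square$

\subsection*{The upper bounds}

The inequality $R_{L_1}\le\sqrt{R_{\CvM}}$ follows from Jensen's inequality. The remaining upper bounds are trivial for $k<8$, so assume that $k\ge8$. Take $J=\max\{1,\lfloor1/(32\bar\delta)\rfloor\}$. Then $J\le n/k$, $J\le1/\bar\delta$, and $k\bar\delta\le D\le64k\bar\delta$. Take $p=8$ for CvM. For KS, take $p=8\log(e/\bar\delta)$, so that $J^{1/p}\le e$.

If $p\le D$, apply Lemma~\ref{lem:panel} and note that $\sqrt{pD}/k\lesssim\min\{\bar\delta,\sqrt{p\bar\delta/k}\}$. If $p>D$, apply Lemma~\ref{lem:robust} and note that $\delta\le\bar\delta\le\sqrt{p\bar\delta/k}$. In both cases the relevant quantity, $\E[\KS]$ or $\sqrt{\E[\CvM]}$, is
\[
\lesssim\frac1k+\min\Bigl\{\bar\delta,\sqrt{p\bar\delta/k}\Bigr\},
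\]
as required.

These bounds give the upper halves of Eq.~\eqref{eq:sharp} when $\delta\ge\sqrt{k\log k/n}$. Lemma~\ref{lem:robust} gives them when $\delta\le1/k$. If $n\ge k^3\log k$, one of these two conditions always holds.

\subsection*{The lower bounds}

\step{Step 1: The term $1/k$.}
Let $n'=n/\gcd(n,k)\ge2$. As $t$ ranges over $1,\dots,n$, the fractional part of $kt/n$ is uniform on the multiples of $1/n'$. The mean distance from $kt/n$ to the integers is thus $\lfloor n'^2/4\rfloor/n'^2\ge\frac29$. So every sample has $\KS\ge L_1\ge2/(9k)$ under every strict ranking. From now on write $D=k\delta$. Both the lower bounds and Theorem~\ref{thm:det} follow when $D$ is bounded, so we may assume that $D$ exceeds a large absolute constant. Note that $D\le d/2$.

\step{Step 2: A random true ranking.}
Fix a mechanism, a strict ranking shared by the players, admissible utilities, and an equilibrium. From the players' ranking take $w=\lfloor n/d\rfloor\ge1/(2\delta)$ consecutive \emph{windows} of $d$ items. They cover at least half of the population. Form the true ranking by permuting the items within each window uniformly and independently. The noise is at most $d$. The game does not depend on the true ranking, so the fixed strategies remain an equilibrium. It therefore suffices to bound the expected error of an arbitrary fixed sample $S$.

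Consider a window with $c$ sampled items. At its $h$-th position, $k$ times the signed error equals
\[
a+\xi_h-hD/d,
\]
where $a$ is determined by $S$, and $\xi_h$ is the number of sampled items among the first $h$ items of the window. The variable $\xi_h$ is hypergeometric with mean $ch/d$. Call the window \emph{balanced} if $|c-D|\le D/2$.

In an unbalanced window, the values at $h=0$ and $h=d$ differ by more than $D/2$, so $k\,\KS\ge D/4$. Moreover, the expected value is affine in $h$, with slope larger than $D/(2d)$ in absolute value. By Jensen's inequality, the average of $k\E\Delta_z$ over the positions in the window is $\gtrsim D$.

\step{Step 3: Balanced windows.}
In a balanced window, $D/2\le c\le3d/4$. For $d/4\le h\le3d/4$, the variance of $\xi_h$ is
\[
\sigma^2=c\Bigl(1-\frac cd\Bigr)\frac hd\cdot\frac{d-h}{d-1}\gtrsim D .
\]
Let $\kappa>0$ be a small absolute constant, and let $l$ be an integer with $1\le l\le\kappa D$. By (F3), we can split $\xi_h$ into $l$ independent sums of Bernoulli variables, each with variance at least $\sigma^2/(2l)$. If $\kappa$ is small enough, the Berry-Esseen theorem shows that each sum exceeds its mean by half a standard deviation with probability at least $\frac14$. The same holds for downward deviations. Thus $\xi_h$ deviates from its mean by at least $\sigma\sqrt{l/8}$ in either prescribed direction with probability at least $4^{-l}$. Whatever the value of $a$,
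\begin{equation}\label{eq:anti}
\Pr\Bigl(|a+\xi_h-hD/d|\ge\sigma\sqrt{l/8}\Bigr)\ge4^{-l}.
\end{equation}

Taking $l=1$ and using Step~2, the average of $k\E\Delta_z$ over every window is $\gtrsim\sqrt D$. Hence $\E[L_1]\gtrsim\sqrt{\delta/k}$.

For KS, by Step~2 we may assume that all windows are balanced. Take $h=\lfloor d/2\rfloor$ and $l=\min\{\lfloor\kappa D\rfloor,1+\lfloor\log_4w\rfloor\}$. The events in Eq.~\eqref{eq:anti} are independent across windows, and $w4^{-l}\ge\frac14$. At least one of them occurs with probability at least $1-e^{-1/4}$. Therefore
\[
\E[\KS]\gtrsim\frac{\sqrt{Dl}}k\gtrsim\min\Bigl\{\delta,\sqrt{\frac{\delta\log(e/\delta)}k}\Bigr\}.
\]
Together with Step~1, this completes the proof of Theorem~\ref{thm:main}.

\step{Step 4: Proof of Theorem~\ref{thm:det}.}
When $S$ is deterministic, the order within each window may be chosen as a function of $S$. This order affects only the errors in that window. In an unbalanced window, Step~2 provides an order for which the average of $k\Delta_z$ is $\gtrsim D$. In a balanced window, compare the order that puts the sampled items first with the order that puts them last. For $d/4\le h\le3d/4$, the two values of $\xi_h$ differ by $\min\{h,d-h,c,d-c\}\ge D/2$. For one of the two orders, the average of $k\Delta_z$ is again $\gtrsim D$. Combining these orders gives a true ranking with $L_1\gtrsim\delta$, and Step~1 supplies the term $1/k$. \hfill$\square$

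\end{document}
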